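\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp eigenvalue bounds for non-self-adjoint Schr\"odinger operators with scaling-critical potentials}
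\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectrum of $-\Delta+U+V$ on $\R^n$, $n\ge3$, where $U\in L^{n/2,\infty}$ is real and of arbitrary size and $V\in L^{n/2+\gamma,\infty}$ is complex. For $0<\gamma\le n/2$ we show that the Keller type bounds known for $U=0$ hold for all complex $V$ if and only if Keller's inequality holds for real $V$. No repulsivity or regularity of $U$ is needed. For radial $V$ this gives the Laptev--Safronov inequality for the critical Hardy operator in the whole range $0<\gamma<n/2$, and optimal substitutes for $\gamma\ge n/2$. No larger rearrangement invariant class of potentials $U$ is admissible. The main new ingredient is a uniqueness theorem for the Helmholtz equation with a large $L^{n/2,\infty}$ potential.
\end{abstract}

\section{Introduction and Main results}

Let $n\ge3$ and let $H=-\Delta+U$ be a non-negative Schr\"odinger operator on $\R^n$ whose potential lies in the scaling-critical space $L^{n/2,\infty}$. The basic example is the Hardy operator, for which $U=-C_{\mathrm H}|x|^{-2}$ with $C_{\mathrm H}=(n-2)^2/4$. We ask when the eigenvalues $E$ of $H+V$, with $V$ complex-valued, obey Keller's inequality
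\begin{equation}\label{Keller}
|E|^\gamma\le C\int|V(x)|^{n/2+\gamma}dx .
\end{equation}
For real $V$ and $E<0$ this is a variational problem. For complex $V$ it is a problem about the resolvent of $H$ near the continuous spectrum.

For $U=0$, Laptev--Safronov \cite{LS} conjectured \eqref{Keller} for $0<\gamma\le n/2$. With $d(E)=\dist(E,[0,\infty))$, the following is known.
\begin{itemize}
\item[(i)] \eqref{Keller} holds for $0<\gamma\le1/2$ (\cite{F1}). For $\gamma>1/2$ it holds with $|E|^{1/2}d(E)^{\gamma-1/2}$ on the left (\cite{F2}). This is optimal, so the conjecture is false (\cite{BC}).
\item[(ii)] For radial $V$, \eqref{Keller} holds for $0<\gamma<n/2$, and at $\gamma=n/2$ with the $L^{n,1}$ norm (\cite{FS}).
\end{itemize}
For $U\ne0$, the closest results require additional structure.
\begin{itemize}
\item[(iii)] Mizutani \cite{M1} proved the bounds in (i), with weak Lebesgue norms of $V$, for the Hardy operator. He also treated potentials with $|x|U\in L^{n,\infty}$, $x\cdot\nabla U\in L^{n/2,\infty}$ and
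\begin{equation}\label{repulsive}
-\Delta+U\ge-\delta\Delta,\qquad -\Delta-U-x\cdot\nabla U\ge-\delta\Delta\qquad(\delta>0).
\end{equation}
In both cases he obtained the radial inequality for $\gamma\le n/(n-1)$ if $n\ge4$ and for $\gamma<3/2$ if $n=3$. Related resolvent estimates for repulsive or homogeneous $U$ are in \cite{BPST,BM,MZZ}.
\item[(iv)] Repulsivity is removed in \cite{M2} for $U$ in the closure of $C_0^\infty$ in $L^{n/2,\infty}$, a class which excludes inverse-square behaviour. The bounds in (i) then hold away from the eigenvalues and resonances of $H$. Positive ones are ruled out there if $U\in L^{n/2}$.
\end{itemize}

In this paper we extend (i) and (ii) to all $U\in L^{n/2,\infty}$ satisfying the necessary condition that \eqref{Keller} holds for real $V$, and we show that the resulting bounds are sharp.

As in \cite{F1,M1}, we use the Birman--Schwinger principle. Our class of potentials is invariant under dilations, so it suffices to bound the resolvent near the energy $1$, uniformly over the class. By compactness this reduces to a uniqueness theorem. The difficulty is that a large $L^{n/2,\infty}$ potential cannot be absorbed in a Carleman estimate; strong unique continuation actually fails in this class \cite{W2}. We use instead that, at each scale, $U$ is large only on a bounded number of balls. A rapidly decaying solution must then concentrate on one of these balls for many exponential weights at once. Blowing up there yields a zero energy solution, which we show cannot exist.

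\subsection{Main results}

We write $\|\cdot\|_t$ and $\|\cdot\|_{t,\sigma}$ for the norms of $L^t(\R^n)$ and of the Lorentz space $L^{t,\sigma}(\R^n)$, and $t'$ for the conjugate exponent. For $\kappa\ge0$ let $1/r_\kappa=1/2-1/(n+2\kappa)$.

\begin{assumption}\label{ass}
Let $M\ge1$ and $\kappa\ge0$, with $\kappa\le3/2$ if $n=3$. The potential $U$ is real and $\|U\|_{n/2,\infty}\le M$. The form $h[u]=\int(|\nabla u|^2+U|u|^2)dx$ is non-negative and closable on $C_0^\infty(\R^n)$, and
\begin{equation}\label{GN}
\|u\|_{r_\kappa}^2\le M\,h[u]^{\theta}\|u\|_2^{2-2\theta},\qquad \theta=\frac{n}{n+2\kappa},\quad u\in C_0^\infty(\R^n).
\end{equation}
\end{assumption}

Let $H$ be the operator of the closure of $h$. For $\kappa>0$, \eqref{GN} holds with some $M$ exactly when \eqref{Keller} holds with $\gamma=\kappa$ for all real $V\in C_0^\infty$ and all negative $E\in\sigma(H+V)$. Indeed, by duality the latter says that $\alpha\|u\|_{r_\kappa}^2\le h[u]+C\alpha^{1+n/(2\kappa)}\|u\|_2^2$ for all $\alpha>0$, and one optimizes in $\alpha$.

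\begin{example}\label{ex}
Let $U\in L^{n/2,\infty}$ be real. Closability follows from \eqref{GN} when $r_\kappa>n/(n-2)$. In fact, an $h$-Cauchy sequence with $u_j\to0$ in $L^2$ tends to $0$ in $L^{r_\kappa}$, so $h[u_j,\varphi]\to0$ for each $\varphi\in C_0^\infty$, and hence $h[u_j]\to0$. Thus Assumption \ref{ass} holds in the following cases.
\begin{itemize}
\item $-\Delta+U\ge-\delta\Delta$ for some $\delta>0$, with $\kappa=0$. This includes every $U\ge0$.
\item $U\ge-C_{\mathrm H}|x|^{-2}$, with arbitrarily small $\kappa>0$, by the Hardy--Lieb--Thirring inequality \cite{EF}. By translation and averaging, the same is true if $U\ge-C_{\mathrm H}\int|x-y|^{-2}d\nu(y)$ for a probability measure $\nu$.
\end{itemize}
\end{example}

Let $V^\sharp(x)=\|V(|x|\,\cdot)\|_{L^\infty(\Sp)}$ be the radial majorant of $V$, so that $\|V^\sharp\|_{q,\infty}$ is the mixed norm used in \cite{M1}. Put
\[
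K_\gamma(z)=|z|^{\min(\gamma,\frac12)}d(z)^{(\gamma-\frac12)_+},\qquad
K^\rad_\gamma(z)=\begin{cases}|z|^{\min(\gamma,\frac n2)}d(z)^{(\gamma-\frac n2)_+},&\gamma\ne\frac n2,\\[2pt]
|z|^{\frac n2}\big(\log(1+|z|/d(z))\big)^{-n},&\gamma=\frac n2,\end{cases}
\]
and extend these functions to $[0,\infty)$ by continuity.

\begin{theorem}\label{main}
Suppose Assumption \ref{ass} holds. Let $\gamma\ge\kappa$, $\gamma>0$, $q=n/2+\gamma$ and $V\in L^{q,\infty}(\R^n;\C)$. Then the form sum $H+V$ is $m$-sectorial. Every $E\in\sigma(H+V)\setminus[0,\infty)$, and every eigenvalue $E\ge0$ of $H+V$, satisfies
\begin{align}
K_\gamma(E)&\le C\|V\|_{q,\infty}^q,\label{main1}\\
K_\gamma^\rad(E)&\le C\|V^\sharp\|_{q,\infty}^q.\label{main2}
\end{align}
If $\gamma=n/2$, then also $|E|^{1/2}\le C\|V^\sharp\|_{n,1}$. The constant depends only on $n,\kappa,\gamma$ and $M$.
\end{theorem}

Since $K_\gamma(E)=|E|^\gamma$ for $E<0$, we obtain a characterization.

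\begin{corollary}\label{iff}
Let $U\in L^{n/2,\infty}$ be real, with $h$ non-negative and closable. Let $\gamma>0$, with $\gamma\le3/2$ if $n=3$. Then the conclusion of Theorem \ref{main} holds for some $C$ if and only if, for some $C$, \eqref{Keller} holds for all real $V\in C_0^\infty$ and all negative $E\in\sigma(H+V)$.
\end{corollary}

The second result shows that neither the bounds nor the class $L^{n/2,\infty}$ can be improved.

\begin{theorem}\label{sharp}
Let $\gamma>0$ and $q=n/2+\gamma$.
\begin{itemize}
\item[{\rm(1)}] Let $U$ satisfy Assumption \ref{ass} and let $E=1+i\ep$ with $\ep>0$ small enough. If $\gamma\ge1/2$, there is a bounded, compactly supported $V$ such that $E$ is an eigenvalue of $H+V$ and $\|V\|_q^q\le CK_\gamma(E)$. If $\gamma\ge n/2$, there is such a $V$ with $\|V^\sharp\|_{q,\infty}^q\le CK^\rad_\gamma(E)$ instead. Here $C$ is independent of $\ep$. The latter $V$ is radial if $U$ is, and satisfies $\|V^\sharp\|_q\to0$ as $\ep\to0$.
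\item[{\rm(2)}] For every measurable $F\notin L^{n/2,\infty}$ there is a locally bounded $U\ge0$, with $|\{U>\lambda\}|\le|\{|F|>\lambda\}|$ for all $\lambda>0$, such that \eqref{main1} fails for every $C$.
\end{itemize}
\end{theorem}

Note that in (2) Keller's inequality does hold for real $V$, since $U\ge0$. Finally, in the subcritical case the resolvent estimate behind Theorem \ref{main} reaches $\gamma=0$.

\begin{theorem}\label{sub}
Let $U\in L^{n/2,\infty}$ be real and $-\Delta+U\ge-\delta\Delta$ for some $\delta>0$. Then
\[
\sup_{z\notin[0,\infty)}\|(H-z)^{-1}\|_{L^{\frac{2n}{n+2},2}\to L^{\frac{2n}{n-2},2}}<\infty,\qquad
\|e^{-itH}\psi\|_{L^2(\R;L^{\frac{2n}{n-2},2})}\le C\|\psi\|_2 .
\]
\end{theorem}

\begin{remark}$ $
\begin{itemize}
\item[(1)] For the Hardy operator and radial $V$, \eqref{Keller} holds for $0<\gamma<n/2$ and fails for $\gamma\ge n/2$. For $n\ge4$ this enlarges the range $\gamma\le n/(n-1)$ of \cite{M1}. For $n=3$ and $\gamma\ge3/2$, \eqref{main2} removes the loss in the exponent of $d(E)$ there.
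\item[(2)] Of the hypotheses on $U$ in (iii), only $U\in L^{n/2,\infty}$ and the first inequality in \eqref{repulsive} remain. The relative compactness of $V$ assumed in \cite{M1} is not needed either. If $U\ge-C_{\mathrm H}|x|^{-2}$, the constants in Theorem \ref{main} stay bounded as $\delta\to0$.
\item[(3)] Our constants come from compactness and are not explicit. We do not know whether Corollary \ref{iff} holds for $n=3$ and $\gamma>3/2$. This gap does not affect the potentials of Example \ref{ex}, for which Theorem \ref{main} covers all $\gamma>0$.
\end{itemize}
\end{remark}

Section \ref{prelim} collects estimates for the free resolvent and local estimates for $H$. Section \ref{unique} contains the uniqueness theorem and Section \ref{sobolev} the resolvent estimates for $H$. The three theorems are proved in Section \ref{proofs}. Two Carleman estimates are proved in Appendix \ref{app}.

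\section{Preliminaries}\label{prelim}

Let $R(z)=(H-z)^{-1}$ and $R_0(z)=(-\Delta-z)^{-1}$. Operator norms without subscript are taken on $L^2$. Throughout the paper
\[
p=\frac{2(n+1)}{n+3},\qquad p'=\frac{2(n+1)}{n-1},\qquad 2^*=\frac{2n}{n-2},
\]
and $s$ is a fixed exponent with $p'<s<2^*$. We freely use the Stein--Tomas inequality $\|\hat f\|_{L^2(\Sp)}\lesssim\|f\|_p$.

\subsection{Estimates for the free operator}

We quote four known results.

\begin{proposition}\label{known}$ $
\begin{itemize}
\item[{\rm(1)}] {\rm(\cite{KRS,Gu}; see \cite[Proposition 1.1]{M2}.)} $\|R_0(z)\|_{L^{p,2}\to L^{p',2}}\lesssim|z|^{-1/(n+1)}$ for $z\notin[0,\infty)$. Hence the same bound holds from $L^p$ to $L^{p'}$, and $\|wR_0(z)w\|\lesssim|z|^{-1/(n+1)}\|w^2\|_{(n+1)/2,\infty}$.
\item[{\rm(2)}] {\rm(\cite[Theorem 4.4]{FS}, based on \cite{BRV}.)} $\|wR_0(z)w\|\lesssim|z|^{-1/2}\|w^2\|_{n,1}$ for radial $w$ and $z\notin[0,\infty)$.
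\item[{\rm(3)}] {\rm(\cite[Theorems 1.1 and 1.2]{IS}.)} Let $F\in L^p$ and $v=R_0(1+i0)F$. Then $L^{-1}\int_{|x|<L}|v|^2\lesssim\|F\|_p^2$ for $L\ge1$. If the left side tends to $0$ as $L\to\infty$, then, uniformly in $0<\beta\le1$,
\[
\|\mu_\beta v\|_{p'}\lesssim\|\mu_\beta F\|_p,\qquad \mu_\beta(x)=\frac{1+|x|^2}{1+\beta|x|^2}.
\]
\item[{\rm(4)}] {\rm(\cite[Proposition 4]{KT}, with $V=1$ and $\tau_1=1/2$.)} Let $\phi(x)=\Phi(\log|x|)$, where
\[
\Phi(0)=2\tau,\qquad \Phi'(t)=\frac12+\Big(\tau e^{t/2}-\frac12\Big)\frac{\tau^2}{\tau^2+\beta e^t}.
\]
Then $\|e^\phi v\|_{p'}\lesssim\|e^\phi(\Delta+1)v\|_p$ for all $v\in L^2$ supported in $\{|x|>1\}$, uniformly for large $\tau$ and small $\beta>0$.
\end{itemize}
\end{proposition}

The extra condition in (3) holds if $\hat F|_{\Sp}=0$. Indeed, $L^{-1}\int_{|x|<L}|v|^2\to c\|\hat F\|^2_{L^2(\Sp)}$ for $F\in C_0^\infty$ by the far field asymptotics of $v$, and this extends to $F\in L^p$ by density.

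We need two more Carleman estimates. They are of a known type and are proved in Appendix \ref{app}.

\begin{lemma}\label{carleman}$ $
\begin{itemize}
\item[{\rm(1)}] If $k\in\R^n$, $1\le|k|\le2$, $0\le\lambda\le1$ and $e^{k\cdot x}v$ is a Schwartz function, then $\|e^{k\cdot x}v\|_s\lesssim\|e^{k\cdot x}(\Delta+\lambda)v\|_{s'}$.
\item[{\rm(2)}] Let $k\ne0$, $T>1$ and $\phi(x)=k\cdot x+|k|\sqrt{L|x|}$. For all large $L$ and all smooth $v$ supported in $\{L\le|x|\le TL\}$, we have $\|e^\phi v\|_s\le C_{k,T}\|e^\phi\Delta v\|_{s'}$.
\end{itemize}
\end{lemma}

For a bounded function $w\ge0$ put
\[
\Lambda(w)=\|w\|_\infty^2+\sup\{\|wR_0(\zeta)w\|:\ 1/2\le\Re\zeta\le2,\ 0<\Im\zeta\le1\}.
\]
The next lemma is what allows us to pass the threshold $\gamma=n/(n-1)$.

\begin{lemma}\label{cross}
$\|wR_0(1\pm i\ep)f\|_2\lesssim\Lambda(w)^{1/2}\|f\|_p$ for $0<\ep\le1$.
\end{lemma}

\begin{proof}
By conjugation we take the upper sign. Frequencies away from $\Sp$ are handled by the embedding $L^p\subset H^{-2}$. After a partition of unity and a rotation, we may therefore assume $\hat f\in C_0^\infty(\{|\xi-e_1|<1/10\})$. By Poisson's formula, $R_0(1+i\ep)f$ is an average of the functions $R_0(\lambda+i0)f$, $\lambda\in\R$. If $\lambda\notin[1/2,2]$, then $\|R_0(\lambda+i0)f\|_2\lesssim\|f\|_2\lesssim\|f\|_p$.

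Let $\lambda\in[1/2,2]$ and let $\mathcal E g=(g\,d\sigma)^\vee$ be the extension operator of the sphere $\{|\xi|^2=\lambda\}$. Stone's formula gives $\|w\mathcal E\|^2\lesssim\Lambda(w)$. Write $\xi=(\xi_1,\xi')$ and $\omega(\xi')=(\lambda-|\xi'|^2)^{1/2}$, and take $\chi\in C_0^\infty(\{|\xi'|<1/5\})$ equal to $1$ for $|\xi'|\le1/10$. Then
\[
R_0(\lambda+i0)f(x_1,\cdot)=\frac i2\sum_\pm\int_{\pm(x_1-y_1)>0}e^{\pm i(x_1-y_1)\omega(D')}\frac{\chi(D')}{\omega(D')}f(y_1,\cdot)\,dy_1 .
\]
If the integrals are taken over all of $\R$, the two terms become $\mathcal Eb_\pm\mathcal E^*f$ with bounded functions $b_\pm$. The operators $w\mathcal Eb_\pm\mathcal E^*$ map $L^p(\R;L^p(\R^{n-1}))$ to $L^2(\R;L^2(\R^{n-1}))$ with norm $\lesssim\Lambda(w)^{1/2}$. Since $p<2$, the Christ--Kiselev lemma \cite{CK} gives the same bound for their truncations to $\pm(x_1-y_1)>0$.
\end{proof}

\subsection{Local estimates}

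Assumption \ref{ass} is invariant under $U\mapsto\rho^2U(x_0+\rho\,\cdot)$. In this subsection and in Section \ref{sobolev} it is in force, and constants depend on $U$ only through $\kappa$ and $M$.

\begin{lemma}\label{local}
There is $r>r_\kappa$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] If $u\in D(H)$, $(H-z)u=f$ and $B$ is a ball of radius $\rho$ with $|z|\rho^2\le2$, then
\begin{equation}\label{RH}
\rho^{-n/r}\|u\|_{L^r(B)}\le C\big(\rho^{-n}\|u\|_{L^1(2B)}+\rho^{2-n/2}\|f\|_{L^2(2B)}\big).
\end{equation}
\item[{\rm(2)}] If $2<t<r$ and $t\le2^*$, then $\|u\|_{t,2}\le C_t\|(H+1)^{1/2}u\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $u\in C_0^\infty$ and real smooth $\chi$ we have $h[\chi u]=\Re h[u,\chi^2u]+\|u\nabla\chi\|_2^2$. If $\chi\in C_0^\infty$ and $|\chi|\le1/2$, adding this identity to the one for $(1-\chi^2)^{1/2}$ gives $h[\chi u]\le h[u]+C_\chi\|u\|_2^2$. So test functions act boundedly on $D(H^{1/2})$, and the identity extends to that space.

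By scaling let $\rho=1$. Take $\chi\in C_0^\infty(2B)$ with $0\le\chi\le1$ and $\chi=1$ on $B$. Define $\alpha\in(0,1)$ by $1/2=\alpha/r_\kappa+1-\alpha$, and take an integer $N$ with $N\alpha\le N-1$. By \eqref{GN}, the identity for $\chi^N$ and H\"older's inequality,
\[
\|\chi^Nu\|_{r_\kappa}\lesssim\|\chi^{N-1}u\|_2+\|f\|_{L^2(2B)}\le\|\chi^Nu\|_{r_\kappa}^\alpha\|u\|_{L^1(2B)}^{1-\alpha}+\|f\|_{L^2(2B)} .
\]
This proves \eqref{RH} with $r_\kappa$ in place of $r$. To raise the exponent put
\[
F(x)^2=\int_{2B}|x-y|^{5/2-n}|f(y)|^2dy .
\]
Then $\|F\|_{L^b(2B)}\lesssim\|f\|_{L^2(2B)}$ for a fixed $b$ with $2^*<b<2n/(n-5/2)$. If $B'$ has radius $\rho'$ and $2B'\subset2B$, the inequality already proved gives
\[
\Big(\frac1{|B'|}\int_{B'}|u|^{r_\kappa}\Big)^{1/r_\kappa}\lesssim\frac1{|2B'|}\int_{2B'}|u|+\inf_{2B'}F ,
\]
because $\rho'\le1$. By Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gi}, such a family of inequalities implies $\|u\|_{L^r(B)}\lesssim\|u\|_{L^1(2B)}+\|F\|_{L^b(2B)}$ for some $r\in(r_\kappa,b)$ depending only on the exponents and the implied constant.

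(2) Summing \eqref{RH} over unit balls gives $\|u\|_r\lesssim\|u\|_2+\|Hu\|_2$. By scaling, $\Pi_j=\one_{[0,4^j]}(H)$ maps $L^2$ to $L^r$ with norm $\lesssim2^{jn(1/2-1/r)}$. Real interpolation with $\|\Pi_j\|\le1$, applied to the map $(u_j)\mapsto\sum_{j\ge0}\Pi_ju_j$ (see \cite[Theorem 5.6.1]{BL}), yields
\[
\Big\|\sum_j\Pi_ju_j\Big\|_{t,2}^2\lesssim\sum_j4^{jn(1/2-1/t)}\|u_j\|_2^2\le\sum_j4^j\|u_j\|_2^2 .
\]
Now take for $u_j$ the dyadic spectral pieces of $u$.
\end{proof}

We fix this $r$. Since $r>r_\kappa\ge n/(n-2)$, we have $r'<n/2$ and $U\in L^{r'}_\loc$. Part (2) with some $t>n/(n-2)$ shows that $Hu=-\Delta u+Uu$ in the sense of distributions for $u\in D(H)$. With $t=r_\gamma$ and scaling, it gives
\begin{equation}\label{elliptic}
\|W(H+\lambda)^{-1/2}\|^2\lesssim\lambda^{-\gamma/q}\|W^2\|_{q,\infty},\qquad\lambda>0,\quad\gamma\ge\kappa,\quad q=n/2+\gamma .
\end{equation}

\section{A uniqueness theorem}\label{unique}

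In this section $U$ is an arbitrary element of $L^{n/2,\infty}$. We use the notation
\[
[f]_t(x)=\|f\|_{L^t(B(x,1))},\qquad \A F(x)=\int_{B(x,5)}F(y)\,dy,\qquad a(x)=\|U\|_{L^{r'}(B(x,7))}.
\]
The operator $\A$ maps $L^{t_1}$ to $L^{t_2}$ whenever $t_1\le t_2$, and $\|f\|_{L^t(B(x,4))}\lesssim\A[f]_t(x)$. Since $r'<n/2$, the inequalities of Young and H\"older show that $a\in L^{n/2,\infty}\cap L^\infty$. Hence
\begin{equation}\label{a}
\|a\|_b\lesssim1,\qquad\|a\one_{\{a\le\alpha\}}\|_b\lesssim\alpha^{1-n/(2b)}\qquad(b>n/2,\ \alpha>0).
\end{equation}
The weak type bound for the radius $8$ controls the measure of the $1$-neighbourhood of $\{a>\alpha\}$. Therefore
\begin{equation}\label{cover}
\{a>\alpha\}\text{ is covered by at most }C\alpha^{-n/2}\text{ unit balls.}
\end{equation}
These constants depend on $U$ only through an upper bound for $\|U\|_{n/2,\infty}$.

For $|z|\le2$, multiply the kernel of $R_0(z)$ (of $R_0(z+i0)$ if $z\ge0$) by a cutoff in $C_0^\infty(B(0,1))$ equal to $1$ near $0$. This gives $G_z$ with $(-\Delta-z)G_z=\delta_0-\eta_z$, where $G_z$ is bounded in $L^1$ and $\eta_z$ in $C_0^\infty(B(0,1))$. If $(-\Delta-z)u=g$ with $u,g\in L^1_\loc$, we put
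\[
m=[u]_1,\qquad v=\eta_z*u .
\]
Then $u=v+G_z*g$, so that
\begin{equation}\label{param}
(-\Delta-z)v=\eta_z*g,\qquad m(x)\lesssim\A|v|(x)+\|g\|_{L^1(B(x,2))}.
\end{equation}

We call $u\in L^r_\loc$ a \emph{regular solution at energy} $\lambda\in[0,1]$ if $(-\Delta+U-\lambda)u=0$ and \eqref{RH} holds with $f=0$ and some fixed $C$ for all balls with $\lambda\rho^2\le1$. In that case H\"older's inequality gives $\|Uu\|_{L^1(B(x,2))}\lesssim\A(am)(x)$, and therefore
\begin{equation}\label{point}
|v|+|\nabla v|\lesssim m\lesssim\A m,\qquad|(\Delta+\lambda)v|\lesssim\A(am),\qquad m\lesssim\A|v|+\A(am).
\end{equation}
In particular, if $m\in L^{p'}$, then $(\Delta+\lambda)v\in L^p$, because $a\in L^{(n+1)/2}$.

\begin{theorem}\label{UC}
Let $u$ be a regular solution at energy $1$ with $m\in L^{p'}$, and let $F=(-\Delta-1)v$. If $v=R_0(1+i0)F$ and $\hat F|_{\Sp}=0$, then $u=0$.
\end{theorem}

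We prepare two lemmas. The first describes what a Carleman estimate yields when $U$ is large.

\begin{lemma}\label{absorb}
Let $u$ be a regular solution at energy $\lambda$, let $t\in\{p',s\}$ and $A\ge1$. Let $\chi$ be smooth with $0\le\chi\le1$ and $|\nabla\chi|+|\Delta\chi|\le A$. Let $\phi$ be real with $|\nabla\phi|\le A$ within distance $10$ of $\supp\chi$. Suppose that
\[
e^\phi\chi m\in L^t,\qquad\|e^\phi\chi v\|_t\le A\|e^\phi(\Delta+\lambda)(\chi v)\|_{t'} .
\]
Then
\[
\|e^\phi\chi m\|_t\le C\|e^\phi m\|_{L^{t'}(S)},\qquad S=S_0\cup(\supp\chi\cap\{a>\alpha\}),
\]
where $S_0$ is the $10$-neighbourhood of $\supp\nabla\chi$. The constants $C,\alpha>0$ depend only on $A$, the exponents, a bound for $\|U\|_{n/2,\infty}$ and the constant in \eqref{RH}.
\end{lemma}

\begin{proof}
For each $x$, either $\chi$ is constant on $B(x,5)$ or $B(x,5)\subset S_0$. With $Q=\A(a\chi m+\one_{S_0}m)$, \eqref{point} thus gives
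\[
|(\Delta+\lambda)(\chi v)|\lesssim Q,\qquad\chi m\lesssim\A|\chi v|+Q .
\]
On $\supp\chi$ we have $e^\phi\A F\lesssim\A(e^\phi F)$ for $F\ge0$. Hence
\[
\|e^\phi\chi m\|_t\lesssim\|e^\phi a\chi m\|_{t'}+\|e^\phi m\|_{L^{t'}(S_0)} .
\]
Since $1/t'-1/t<2/n$, \eqref{a} lets us absorb the contribution of $\{a\le\alpha\}$ for small $\alpha$.
\end{proof}

\begin{lemma}\label{compact}
Let $U_j$ be bounded in $L^{n/2,\infty}$ and $u_j$ in $L^r_\loc$. Suppose that $z_j\to\lambda$ and $(-\Delta+U_j-z_j)u_j\to0$ in $L^2_\loc$. Then a subsequence of $u_j$ converges in $L^t_\loc$ for all $t<r$, and weakly in $L^r_\loc$, to a solution of $(-\Delta+U-\lambda)u=0$ with some $U\in L^{n/2,\infty}$.
\end{lemma}

\begin{proof}
Since $\Delta u_j$ is bounded in $L^1_\loc$, $u_j$ is precompact in $L^1_\loc$, and hence in $L^t_\loc$ for $t<r$. Take $t<r$ with $t'<n/2$. Along a subsequence $U_j\to U$ weakly-$*$ in $L^{n/2,\infty}$, so weakly in $L^{t'}_\loc$. Thus $U_ju_j\to Uu$ as distributions.
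\end{proof}

\begin{proposition}\label{zero}
Let $u$ be a regular solution at energy $0$. If the set $\Gamma=\{k\in\R^n:e^{k\cdot x}m\in L^\infty\}$ has an interior point, then $u=0$.
\end{proposition}

\begin{proof}
Let $k\ne0$ be an interior point. Then $m(x)\lesssim e^{-k\cdot x-c|x|}$ for some $c>0$. Choose $T\ge5$ with $cT\ge|k|\sqrt T$. Let $\phi$ be as in Lemma \ref{carleman} (2), and let $\chi$ be supported in $\{L\le|x|\le TL\}$ and equal to $1$ on $\{L+1\le|x|\le TL-1\}$. Lemma \ref{absorb} applies with $t=s$ and with $A$ independent of $L$. By \eqref{cover}, $S=S_0$ for large $L$.

Near $|x|=L$ we have $e^\phi m\lesssim e^{|k|L}$, and near $|x|=TL$ we have $e^\phi m\lesssim1$. At $|x|=4L$, where $\phi=k\cdot x+2|k|L$, we use $m\lesssim\A m$ to conclude that
\[
e^{k\cdot x}m(x)\lesssim L^ne^{-|k|L}\le|x|^ne^{-|k||x|/4}.
\]
So the open ball $B(k,|k|/4)$ lies in $\Gamma$. It follows that the non-zero interior points of $\Gamma$ form a non-empty, open and closed subset of $\R^n\setminus\{0\}$, which is therefore the whole set. In particular $u\in L^1$. Now \eqref{RH} gives $\|u\|_{L^r(B(0,\rho))}\lesssim\rho^{n/r-n}\|u\|_1\to0$ as $\rho\to\infty$.
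\end{proof}

The next step exploits a whole family of linear weights, an idea that goes back to Wolff \cite{W1}.

\begin{proposition}\label{fast}
Let $u$ be a regular solution at energy $1$. If $e^{N|x|}m$ is bounded for every $N$, then $u=0$.
\end{proposition}

\begin{proof}
Suppose $u\ne0$. For $j\ge1$, $u_j(x)=u(x/j)$ is a regular solution at energy $j^{-2}$ for the potential $j^{-2}U(x/j)$. The norm of the potential and the constant in \eqref{RH} do not depend on $j$. For $1\le|k|\le2$, Lemma \ref{carleman} (1) allows us to apply Lemma \ref{absorb} to $u_j$ with $\chi=1$ and $\phi=k\cdot x$. By \eqref{cover} there are points $x_1,\dots,x_{N_0}$, depending on $j$ but not on $k$, such that
\[
\sup_xe^{k\cdot x}m_j(x)\le C\max_{i\le N_0}e^{k\cdot x_i}\|u_j\|_{L^1(B(x_i,2))}.
\]
Here $m_j=[u_j]_1$, and $C$ and $N_0$ are independent of $j$ and $k$.

One index $i$ realizes the maximum for a set of $k$ of measure at least $c_n/N_0$. Translate that $x_i$ to the origin and multiply $u_j$ by a constant, so that $\|u_j\|_{L^1(B(0,2))}=1$. Then
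\[
\{k:\ |k|\le2,\ e^{k\cdot x}m_j(x)\le C\text{ for all }x\}
\]
is a convex set of diameter at most $4$ and of measure at least $c_n/N_0$. It therefore contains a ball whose radius is independent of $j$. Along a subsequence, all these sets contain one fixed ball. In particular $u_j$ is bounded in $L^1_\loc$, and by \eqref{RH} in $L^r_\loc$.

By Lemma \ref{compact}, a subsequence converges to a zero energy solution $u_\infty$, for some potential in $L^{n/2,\infty}$, with $\|u_\infty\|_{L^1(B(0,2))}=1$. It is regular, since \eqref{RH} holds for $u_j$ whenever $\rho\le j$. Its set $\Gamma$ contains a ball. This contradicts Proposition \ref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UC}]
By Proposition \ref{known} (3), Lemma \ref{absorb} applies with $t=p'$, $\chi=1$ and $e^\phi=\mu_\beta$, uniformly in $\beta$. The set $S$ is bounded, so letting $\beta\to0$ gives $(1+|x|^2)m\in L^{p'}$. Hence $m$ and $v$ belong to $L^2\cap L^\infty$.

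Fix $N\ge1$. Let $\phi$ be as in Proposition \ref{known} (4) with $\tau=N\sqrt L$ and $L$ large. Let $\chi=0$ for $|x|\le L$ and $\chi=1$ for $|x|\ge L+1$. We have $|\nabla\phi|\le\tau|x|^{-1/2}\le2N$ for $|x|\ge L/4$, and $e^\phi=O(|x|^{1/2})$ at infinity for each $\beta>0$. So Lemma \ref{absorb} applies with $A$ depending on $N$ but not on $L$ or $\beta$, and $S=S_0$ for large $L$. As $\beta\to0$, $\phi$ increases to $2N\sqrt{L|x|}$. This equals $2NL+O(N)$ on $S_0$ and $4NL$ at $|x|=4L$. Therefore
\[
m(x)\le C_NL^ne^{-2NL}\qquad\text{for }|x|=4L\text{ and all large }L .
\]
Since $N$ is arbitrary, Proposition \ref{fast} gives $u=0$.
\end{proof}

\section{Uniform Sobolev inequalities}\label{sobolev}

We first prove a limiting absorption principle which is uniform over our class of potentials.

\begin{proposition}\label{LAP}
$\|[R(z)f]_r\|_{p'}\lesssim\|[f]_2\|_p$ for $z=1\pm i\ep$ and $0<\ep\le1$.
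\end{proposition}

\begin{proof}
By conjugation we take the upper sign. Note that $\|f\|_2\lesssim\|[f]_2\|_p$. Let $u=R(z)f$ and $g=f-Uu$. By \eqref{RH},
\begin{equation}\label{source}
[u]_r\lesssim\A(m+[f]_2),\qquad\|g\|_{L^1(B(x,2))}\lesssim\A(am+[f]_2)(x).
\end{equation}
So it suffices to show $\|m\|_{p'}\lesssim\|[f]_2\|_p$. From \eqref{param}, \eqref{source} and Proposition \ref{known} (1) we obtain
\begin{equation}\label{gain}
\|m\|_{p'}\lesssim\|am\|_p+\|[f]_2\|_p\lesssim\|m\|_s+\|[f]_2\|_p ,
\end{equation}
where the last step uses \eqref{a} and $1/p-1/s<2/n$.

Suppose the claim fails. Then there are $U_j$ satisfying Assumption \ref{ass} with the same $\kappa$ and $M$, numbers $z_j=1+i\ep_j$, and corresponding $f_j,u_j,g_j,m_j$ with $\|m_j\|_{p'}=1$ and $\|[f_j]_2\|_p\to0$. By \eqref{source},
\begin{equation}\label{flux}
\ep_j\|u_j\|_2^2=|\Im\langle f_j,u_j\rangle|\lesssim\|[f_j]_2\|_p\|[u_j]_2\|_{p'}\to0 .
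\end{equation}
Since $\|u_j\|_2\gtrsim\|m_j\|_{p'}=1$, it follows that $\ep_j\to0$. By \eqref{gain} and $s>p'$, $\|m_j\|_\infty$ is bounded below. After translations we may assume $m_j(0)\ge c>0$. By Lemma \ref{compact} and \eqref{RH}, a subsequence of $u_j$ converges to a regular solution $u\ne0$ at energy $1$, for some potential in $L^{n/2,\infty}$, with $m\in L^{p'}$.

Let $v=\eta_1*u$, $F=(-\Delta-1)v$ and $F_j=\eta_1*g_j$. By \eqref{source}, $F_j$ is bounded in $L^p$, so $F_j\to F$ weakly in $L^p$. Also $\eta_1*u_j=R_0(z_j)F_j$. For $\varphi\in C_0^\infty$ we have $R_0(1\pm i\ep_j)\varphi\to R_0(1\pm i0)\varphi$ in $L^{p'}$, because these functions are uniformly $O((1+|x|)^{-(n-1)/2})$. Hence $v=R_0(1+i0)F$. Moreover, $\|R_0(z_j)\varphi\|_2\lesssim\ep_j^{-1/2}$, so by \eqref{flux}
\[
|\langle(R_0(z_j)-R_0(\bar z_j))F_j,\varphi\rangle|=2\ep_j|\langle\eta_1*u_j,R_0(z_j)\varphi\rangle|\lesssim\ep_j^{1/2}\|u_j\|_2\to0 .
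\]
Thus $R_0(1+i0)F=R_0(1-i0)F$, that is, $\hat F|_{\Sp}=0$. Theorem \ref{UC} gives $u=0$, a contradiction.
\end{proof}

Next we transfer weighted estimates from $-\Delta$ to $H$.

\begin{proposition}\label{transfer}
Let $w>0$ be bounded with $|\nabla\log w|\le A$. For $z=1\pm i\ep$ and $0<\ep\le1$,
\begin{equation}\label{tr}
\|[R(z)w\varphi]_r\|_{p'}\le C_A\Lambda(w)^{1/2}\|\varphi\|_2,\qquad\|wR(z)w\|\le C_A\Lambda(w).
\end{equation}
\end{proposition}

\begin{proof}
Let $f=f_1+w\varphi$, $u=R(z)f$ and $g=f-Uu$. Put $Y=\|[f_1]_2\|_p+\|[u]_r\|_{p'}$. Since $a\in L^{(n+1)/2}$, we have $\|[f_1-Uu]_1\|_p\lesssim Y$. Also $\eta_z*(w\varphi)=w\tilde\varphi$ with $\|\tilde\varphi\|_2\lesssim\|\varphi\|_2$. By \eqref{source}, \eqref{param} and Lemma \ref{cross},
\begin{equation}\label{both}
\begin{aligned}
\|wu\|_2&\lesssim\|wR_0(z)(\eta_z*g)\|_2+\|w\|_\infty\big(\|[g]_1\|_2+\|f\|_2\big)\\
&\lesssim\Lambda(w)^{1/2}Y+\Lambda(w)\|\varphi\|_2 .
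\end{aligned}
\end{equation}
For $\varphi=0$, Proposition \ref{LAP} turns this into $\|wR(z)f_1\|_2\lesssim\Lambda(w)^{1/2}\|[f_1]_2\|_p$. By duality we obtain the first bound in \eqref{tr} with $[\,\cdot\,]_2$ in place of $[\,\cdot\,]_r$, and \eqref{source} restores the exponent $r$. The second bound now follows from \eqref{both} with $f_1=0$.
\end{proof}

\begin{theorem}[Uniform Sobolev inequalities]\label{BS}
Let $\gamma\ge\kappa$, $q=n/2+\gamma$, $z\notin[0,\infty)$ and $W\ge0$. Then
\begin{equation}\label{BS1}
\|WR(z)W\|\lesssim K_\gamma(z)^{-1/q}\|W^2\|_{q,\infty},\qquad
\|R(z)\|_{L^{r_\gamma',2}\to L^{r_\gamma,2}}\lesssim K_\gamma(z)^{-1/q}.
\end{equation}
If $W$ is radial, the first bound holds with $K^\rad_\gamma$ in place of $K_\gamma$. If moreover $\gamma=n/2$, then $\|WR(z)W\|\lesssim|z|^{-1/2}\|W^2\|_{n,1}$.
\end{theorem}

\begin{proof}
If $d(z)\ge|z|/\sqrt2$, the weighted bounds follow from \eqref{elliptic}. Otherwise we scale to $z=1\pm i\ep$ with $0<\ep\le1$. By truncation we may assume that $W$ is bounded, and we normalize $\|W^2\|_{q,\infty}=1$.

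\emph{Step 1: removal of local singularities.} Let $1/t=1/2-1/r$, so that $2<t<2q$, and put $w=(e^{-|\cdot|}*W^t)^{1/t}$. Then
\[
|\nabla\log w|\le1,\qquad[W]_t\lesssim w,\qquad\|w^2\|_{q,\infty}+\|w\|_\infty\lesssim1,\qquad\|w^2\|_{q,1}\lesssim\|W^2\|_{q,1},
\]
and $w$ is radial if $W$ is. By H\"older's inequality and \eqref{RH},
\begin{equation}\label{Ww}
\|Wu\|_2\lesssim\|w[u]_r\|_2\lesssim\|wu\|_2+\|wHu\|_2,\qquad u\in D(H).
\end{equation}
Let $\Theta=1+\|wR(z)w\|$. For $\zeta\in\{z,\bar z,-1\}$, \eqref{Ww} gives $\|WR(\zeta)w\|\lesssim\Theta$, and so $\|wR(\zeta)W\|\lesssim\Theta$ by taking adjoints. Now apply \eqref{Ww} to $u=(R(z)-R(-1))W\varphi$, for which $Hu=(zR(z)+R(-1))W\varphi$. Together with \eqref{elliptic} this yields $\|WR(z)W\|\lesssim\Theta$.

\emph{Step 2: bounds for $\Theta$.} By Propositions \ref{transfer} and \ref{known}, $\Theta\lesssim1$ if $q\le(n+1)/2$, and $\Theta\lesssim\|W^2\|_{n,1}$ if $W$ is radial and $q=n$. For the remaining cases let $b=n$ for the radial bound and $b=(n+1)/2$ otherwise. Put
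\begin{equation}\label{I}
I=\int_0^{1/\ep}(1+\rho)^{-b/q}d\rho,\qquad\alpha^2=\ep^{b/q},\qquad w_1=w\min(1,w/\alpha)^q .
\end{equation}
Then $w\le w_1+\alpha$ and $|\nabla\log w_1|\le q+1$. The decreasing rearrangement of $w_1^2$ satisfies $(w_1^2)^*(\rho^b)\lesssim(1+\rho)^{-b/q}(1+\ep\rho)^{-b}$. Integrating in $\rho$ gives $\|w_1^2\|_{b,1}\lesssim I$. The same two propositions now show that $\|w_1R(z)w_1\|\lesssim I$. Consequently
\[
\|w_1R(z)\|^2=\|R(z)w_1\|^2=\ep^{-1}\|w_1\Im R(z)\,w_1\|\lesssim I/\ep .
\]
Since $\|R(z)\|\le1/\ep$ and $\alpha^2/\ep\lesssim I$, we obtain $\Theta\lesssim I$. The quantity $I$ is comparable to $1$, $\log(1+1/\ep)$ or $\ep^{b/q-1}$ according as $q<b$, $q=b$ or $q>b$. This proves all the weighted bounds.

\emph{Step 3: the Lorentz space bound.} Given a simple function $f$, split its support into sets $E_j$, $j\in\mathbb Z$, with $|E_j|\le2^j$ and $|f|\le f^*(2^j)$ on $E_j$. Then $W_f=\sum_j2^{-j/(2q)}\one_{E_j}$ satisfies $\|W_f^2\|_{q,\infty}\lesssim1$ and $\|f/W_f\|_2\lesssim\|f\|_{r_\gamma',2}$. The first bound in \eqref{BS1} with $W=W_f+W_g$ gives the required estimate for $\langle R(z)f,g\rangle$.
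\end{proof}

\section{Proof of Theorems \ref{main}, \ref{sharp} and \ref{sub}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Write $V=W\sigma W$ with $W=|V|^{1/2}$ and $|\sigma|=1$. By \eqref{elliptic}, $V$ has relative form bound zero, so $H+V$ is $m$-sectorial. If $E\notin[0,\infty)$ and $\|WR(E)W\|<1$, then
\[
R(E)-R(E)W\sigma\big(1+WR(E)W\sigma\big)^{-1}WR(E)
\]
is an inverse of $H+V-E$. So $\|WR(E)W\|\ge1$ for $E\in\sigma(H+V)\setminus[0,\infty)$.

For an eigenvalue $E>0$ we argue as in \cite[Proposition 3.1]{FS}. By Proposition \ref{LAP} and scaling, $\langle R(E+i\ep)f,f\rangle$ stays bounded for $f\in C_0^\infty$, so $E$ is not an eigenvalue of $H$. If $u$ is the eigenfunction of $H+V$, it follows that $Wu\ne0$ and that
\[
-R(E+i\ep)Vu=R(E+i\ep)(H-E)u\to u\quad\text{in }D(H^{1/2}).
\]
Hence $\liminf_{\ep\to0}\|WR(E+i\ep)W\|\ge1$. In both cases the claims follow from Theorem \ref{BS}, applied to $W$ and to its majorant $(V^\sharp)^{1/2}$.
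\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use a device of B\"ogli--Cuenin \cite{BC}. Let $\Im E=\ep>0$, and let $W\ge0$ be non-zero, bounded and compactly supported. The operator $WR(E)$ is compact, by the proof of Lemma \ref{compact} in case (1) and by Rellich's theorem in case (2). Hence the real non-negative operator $W\Im R(E)\,W$ has a real eigenfunction $f$ with eigenvalue $\mu=\ep\|WR(E)\|^2$. The function $u=R(E)Wf$ satisfies $(H-E)u=\mu^{-1}W^2\Im u$. So $E$ is an eigenvalue of $H+V$, where
\begin{equation}\label{BC}
V=-\mu^{-1}W^2\,\frac{\Im u}{u}\,\one_{\{u\ne0\}},\qquad|V|\le\mu^{-1}W^2 .
\end{equation}
If $U$ and $W$ are radial, we can take $f$ to be a radial function times a real spherical harmonic, and then $V$ is radial. It remains to bound $\mu$ from below.

(1) Let $u_0\in C_0^\infty$, and let $w\ge W$ be as in Proposition \ref{transfer}. Pairing $(-\Delta+U-E)u_0$ with $R(\bar E)W\varphi$ and using \eqref{tr}, we get
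\begin{equation}\label{quasi}
\|Wu_0\|_2\le(\mu/\ep)^{1/2}\|(\Delta+E)u_0\|_2+C\Lambda(w)^{1/2}\|a[u_0]_\infty\|_p .
\end{equation}
Fix $\chi\in C_0^\infty$ equal to $1$ on the unit ball.

For the first assertion let $\mathcal T=\{|x_1|\le\ep^{-1},\ |x'|\le\ep^{-1/2}\}$ and
\[
W=\one_{\mathcal T},\qquad w=e^{-\dist(\cdot,\mathcal T)},\qquad u_0=\ep^{(n-1)/4}e^{ix_1}\chi(\ep x_1,\ep^{1/2}x').
\]
Then $\|Wu_0\|_2^2\gtrsim\ep^{-1}$, $\|(\Delta+E)u_0\|_2^2\lesssim\ep$ and $\Lambda(w)\lesssim\ep^{-1}$. Since $s>p'$, we also have $\|a[u_0]_\infty\|_p\lesssim\|[u_0]_\infty\|_s\to0$. So \eqref{quasi} gives $\mu\gtrsim\ep^{-1}$, and $\|V\|_q^q\lesssim\ep^q|\mathcal T|\lesssim\ep^{\gamma-1/2}$.

For the second assertion let $I$ be as in \eqref{I} with $b=n$. Since $q\ge n$, $I\to\infty$ as $\ep\to0$. Let $J$ be the Fourier transform of the surface measure of $\Sp$, and put
\[
W^2=(1+|x|)^{-n/q}\one_{\{|x|\le1/\ep\}},\qquad w^2=(1+|x|)^{-n/q}e^{1-\ep|x|},\qquad u_0=\chi(\ep x)J(x-y).
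\]
Proposition \ref{known} (2) gives $\Lambda(w)\lesssim I$. By the asymptotics of $J$, we have $\|Wu_0\|_2^2\gtrsim I$ and $\|(\Delta+E)u_0\|_2^2\lesssim\ep$ for $\ep\le\ep(y)$, with constants independent of $y$. Moreover, $[u_0]_\infty\lesssim(1+|x-y|)^{-(n-1)/2}$, which is a translate of a fixed $L^{p'}$ function, and $a\in L^{(n+1)/2}$. Hence $\|a[u_0]_\infty\|_p\to0$ as $|y|\to\infty$, uniformly in $\ep$. Fixing a large $y$, we obtain $\mu\gtrsim I$. Thus
\[
\|V^\sharp\|_{q,\infty}^q\lesssim I^{-q}\lesssim K^\rad_\gamma(E),\qquad\|V^\sharp\|_q^q\lesssim I^{-q}\log(1/\ep)\to0 .
\]

(2) We trap waves behind barriers; compare \cite{Du}. For $j\ge1$ choose $\lambda_j$ with $\lambda_j^{n/2}|\{|F|>\lambda_j\}|\ge4^j$. Take a locally finite family of disjoint balls $B(x_j,2\rho_j)$ of volume $2^j\lambda_j^{-n/2}$. Let $U=\lambda_j$ on $\{\rho_j<|x-x_j|<2\rho_j\}$ and $U=0$ elsewhere. Then
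\[
|\{U>\lambda\}|\le\sum_{\lambda_j>\lambda}2^{-j}|\{|F|>\lambda_j\}|\le|\{|F|>\lambda\}| .
\]
Rescale the $j$-th ball to $B(0,2)$. The barrier then has height $\ep^{-2}:=\lambda_j\rho_j^2$, which tends to infinity. Let $\psi$ be the normalized Dirichlet ground state of $-\Delta+U$ on $B(0,2)$. Its eigenvalue $e$ lies between the lowest Dirichlet eigenvalues of $-\Delta$ on $B(0,2)$ and on $B(0,1)$. Hence $\|\psi\|_{L^2(1<|x|<2)}\lesssim\ep$, and $\|\nabla\psi\|_{L^2(4/3<|x|<5/3)}\lesssim\ep$ by Caccioppoli's inequality.

Cutting $\psi$ off in the latter annulus gives $u_0\in D(H)$ with $\|u_0\|_2\to1$ and $\|(H-E)u_0\|_2\lesssim\ep$, where $E=e+i\ep$. With $W=\one_{B(0,2)}$ we get $\mu\gtrsim\ep^{-1}$. The potential \eqref{BC} therefore satisfies $\|V\|_q^q/K_\gamma(E)\lesssim\ep^{q-(\gamma-1/2)_+}\to0$, and this ratio is invariant under scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
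The resolvent bound is \eqref{BS1} with $\gamma=\kappa=0$. The Strichartz estimate follows by the argument of \cite{RS,BPST}. Namely, \eqref{BS1} with $W=|U|^{1/2}$ and Kato's theory of smooth operators \cite{Ka} give $\|We^{-itH}\psi\|_{L^2(\R;L^2)}\lesssim\|\psi\|_2$. By H\"older's inequality, $Ue^{-itH}\psi$ has norm $\lesssim\|\psi\|_2$ in $L^2(\R;L^{2n/(n+2),2})$. For $\psi\in H^1$ we insert this in Duhamel's formula and apply the free endpoint estimates in Lorentz spaces \cite[Theorem 10.1]{KeT}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{carleman}}\label{app}

Let $P_k=e^{k\cdot x}(-\Delta-\lambda)e^{-k\cdot x}$, with symbol $P_k(\xi)=|\xi|^2-|k|^2-\lambda+2ik\cdot\xi$. We claim that, uniformly for $0\le\lambda\le1$ and for $k$ in a compact subset of $\R^n\setminus\{0\}$,
\begin{equation}\label{embed}
\|y\|_s\lesssim\big\||P_k|^{1/2}y\big\|_2,\qquad\big\||P_k|^{-1/2}f\big\|_2\lesssim\|f\|_{s'};
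\end{equation}
compare \cite{KRS,Ha}. For small $t$, the set $\Omega_t=\{|P_k(\xi)|\le t\}$ has measure $O(t^2)$ and lies within $O(t)$ of a sphere. So $\one_{\Omega_t}(D)$ maps $L^2$ to $L^\infty$ with norm $O(t)$, and to $L^{p'}$ with norm $O(t^{1/2})$. Its norm from $L^2$ to $L^s$ is thus $O(t^{1/2+c})$ with $c>0$, and we can sum over dyadic $t$. On the remaining frequencies $|P_k(\xi)|\gtrsim1+|\xi|^2$, and we use $H^1\subset L^s$. This proves the first inequality, and the second is its dual. Together they give Lemma \ref{carleman} (1).

For (2) we follow the scheme of \cite{KT}, which combines an $L^2$ estimate with local parametrices. Take $\lambda=0$ and write $\phi(x)=L\psi(x/L)$ with $\psi(x)=k\cdot x+|k||x|^{1/2}$. On the closure of $\Omega=\{1/2<|x|<2T\}$ we have $\nabla\psi\ne0$. The Hessian of $\psi$ has the eigenvalue $-\frac14|k||x|^{-3/2}$ once and $\frac12|k||x|^{-3/2}$ with multiplicity $n-1$. Hence $\psi''(e,e)+\psi''(\tilde e,\tilde e)>0$ for all orthonormal $e,\tilde e$. Under these two conditions, H\"ormander's Carleman estimate \cite[Theorem 8.3.1]{Ho} states that
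\[
L^{3/2}\|e^{L\psi}f\|_2+L^{1/2}\|e^{L\psi}\nabla f\|_2\lesssim\|e^{L\psi}\Delta f\|_2,\qquad f\in C_0^\infty(\Omega),
\]
for large $L$. With $P=e^\phi(-\Delta)e^{-\phi}$ and $\delta=L^{-1/2}$, rescaling gives
\begin{equation}\label{Hor}
\delta\|y\|_{H^1}\lesssim\|Py\|_2,\qquad y\in C_0^\infty(L\Omega).
\end{equation}

Take a smooth partition of unity $\sum_j\chi_j^2=1$ adapted to a grid of cubes of side $1/\delta$ with centres $x_j$. Only cubes within $O(1/\delta)$ of $\supp v$ occur below, and they lie in $L\Omega$. Let $P_j=P_{\nabla\phi(x_j)}$. Since $\phi''=O(\delta^2)$, both $P\chi_j-\chi_jP_j$ and $P_j\chi_j-\chi_jP$ are first order operators with coefficients $O(\delta)$ supported in $\supp\chi_j$. Put $Q_j=P_j^*(|P_j|^2+\delta^2)^{-1}$. From \eqref{embed} and $\delta(1+|\xi|^2)\lesssim|P_j(\xi)|+\delta$ we get
\[
\|Q_jF\|_s+\delta^{1/2}\|Q_jF\|_{H^1}+\delta^{-1/2}\|(1-P_jQ_j)F\|_2\lesssim\|F\|_{s'} .
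\]
Let $f=P(e^\phi v)$, $y_1=\sum_j\chi_jQ_j\chi_jf$ and $y_2=e^\phi v-y_1$. By bounded overlap and $s'<2<s$,
\[
\|y_1\|_s\lesssim\|f\|_{s'},\qquad\|Py_2\|_2=\|f-Py_1\|_2\lesssim\delta^{1/2}\|f\|_{s'} .
\]
So \eqref{Hor} gives $\|y_2\|_{H^1}\lesssim\delta^{-1/2}\|f\|_{s'}$. Using \eqref{embed} once more,
\[
\|y_2\|_s^2\lesssim\sum_j\|P_j\chi_jy_2\|_2\|\chi_jy_2\|_2\lesssim\big(\|Py_2\|_2+\delta\|y_2\|_{H^1}\big)\|y_2\|_2\lesssim\|f\|_{s'}^2 .
\]
This completes the proof. \qed

\end{document}
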